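\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rpos}{\mathbb{R}_{\ge 0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lleq}{\mathrel{\triangleleft}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\ZG}{\mathit{ZG}}
\newcommand{\CG}{\mathit{CG}}

\title{An exact finite description of the zone graph\\
of timed automata with diagonal constraints}
\author{Claude}
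\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forward analysis of a timed automaton explores its zone graph, which is
infinite in general. Known algorithms terminate by giving up information
about this graph. When guards contain diagonal constraints, the classical
way of doing so, extrapolation of zones, is provably unsound.

We show that the infinite zone graph has an exact finite description. With
$n$ clocks and constants up to $M$, every reachable zone is the sum of a
zone with constants $\Oo(nM)$ and a box. The small zones form a finite
graph of their own, computed with $\Oo(n^2)$ overhead per edge, and the box
is obtained by adding up edge labels. This gives a finite-range replacement
for extrapolation that never splits a zone and is correct for reachability
and B\"uchi emptiness in the presence of diagonal constraints. It also shows
that the set of all reachable zones is effectively semilinear, so that
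termination of the plain zone enumeration is decidable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A timed automaton~\cite{AD94} is a finite automaton with \emph{clocks}:
real variables that grow at a common rate, are tested by \emph{guards}, and
can be reset to zero. A guard may bound one clock, as in $x\le 4$, or the
difference of two clocks, as in $x-y\le 4$. Tests of the second kind are
\emph{diagonal constraints}. The central algorithmic question for the model
is whether an accepting state can be reached.

Verification tools answer this question by computing, for each sequence of
transitions, the set of clock valuations that it leads to. Such a set is a
\emph{zone}, and the zones are the nodes of the \emph{zone
graph}~\cite{Dill89,DT98}. This graph is usually infinite. The classical
remedy is \emph{extrapolation}: each new zone is enlarged to a member of a
fixed finite family of zones, by forgetting its large
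constants~\cite{DT98,BBLP06}.

Bouyer~\cite{Bou04} found an automaton with diagonal constraints on which
every such extrapolation gives the wrong answer. Large constants in a zone
can carry information that a guard with small constants later uses.
Diagonal constraints can be compiled away~\cite{BPDG98}, but at an
exponential price that cannot be avoided in general~\cite{BC05}. This
raises two questions. What information do the large constants of a
reachable zone hold? And can it be kept in a finite graph, as cheaply as
extrapolation discards it?

\medskip\noindent\emph{Related work.}
Bengtsson and Yi~\cite{BY04} restore soundness by splitting each zone along
the diagonal constraints, which can produce exponentially many pieces.
Bouyer, Laroussinie and Reynier~\cite{BLR05} remove diagonal constraints on
demand, guided by spurious counterexamples. The closest work to ours, and
our starting point, is that of Gastin, Mukherjee and
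Srivathsan~\cite{GMS18,GMS19,GMS20}. Following~\cite{HSW16}, they leave
zones unchanged and discard a zone if an earlier one simulates it. Their
method avoids splitting, covers many automata with updates, and performs
very well on benchmarks. Its simulation test is however coNP-complete.
In~\cite{GMS19} they regard extrapolation as a dead end for diagonal
constraints, and observe that no efficient way is known for it to avoid
splitting. The survey~\cite{BGHSS22} draws the same picture.

A separate line of work gives exact descriptions of the reachable
\emph{valuations}. Comon and Jurski~\cite{CJ99} proved that they are
definable in the additive theory of reals and integers. Later
proofs~\cite{QSW17,FQSW20} apply Parikh's theorem to a region-like
automaton, and we borrow this use of Parikh's theorem in
Section~\ref{sec:all}. These results describe the union of all reachable
zones. They do not describe the individual zones or the edges between them.

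\medskip\noindent\emph{Our contributions.}
We describe the zone graph itself, with no loss of information. Consider an
automaton with $n$ clocks and constants at most $M$. Our main result
(Theorem~\ref{thm:main}) is that the zone reached by a sequence $\pi$ of
transitions is a Minkowski sum
\[
  Z_\pi=S_\pi+B_\pi .
\]
Here $S_\pi$ is a zone with constants at most $n(5M+2)$, and $B_\pi$ is a
box given by at most $2n$ counters. The next small zone depends only on the
current small zone and on the transition. The counters are only increased,
added together or cleared, and they are never tested. To our knowledge this
is new even without diagonal constraints. It has the following
consequences.
\begin{itemize}
\item There is an operator on zones, which we call \emph{contraction}, that
  can take the place of extrapolation in the standard algorithm for all
  timed automata (Section~\ref{sec:algo}). It has finite range, returns a
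  single zone and takes $\Oo(n^2)$ operations. No simulation test is
  needed. The resulting finite graph has exactly the feasible paths, so it
  also decides B\"uchi emptiness. Bouyer's theorem does not apply, because
  the contraction of $Z$ need not contain $Z$.
\item If one does want supersets, convex polyhedra suffice
  (Corollary~\ref{cor:convex}). Thus Bouyer's obstruction is specific to
  zones and does not extend to convex abstractions in general.
\item The set of reachable zones, seen as a set of integer matrices, is
  effectively semilinear. In particular one can decide whether the plain
  zone enumeration terminates on a given automaton (Section~\ref{sec:all}).
\item The description extends to every updateable timed automaton to which
  the algorithm of~\cite{GMS19} applies (Section~\ref{sec:updates}).
\end{itemize}

The idea is to sort the clocks and look at the gaps between consecutive
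ones. In a single valuation, a gap longer than $M$ can be shortened without
any guard noticing. This is familiar from region constructions. A zone is
harder to shorten, since it could tie long gaps to one another, for
instance by fixing the sum of two gaps at a large value while leaving each
of them free. We show that \emph{reachable} zones never do this: their
bounds are additive along the order of the clocks, up to an error of $M$
(Section~\ref{sec:invariant}).

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be a set of $n\ge1$ clocks and let $X_0=X\cup\{x_0\}$, where $x_0$
stands for the constant $0$. A \emph{valuation} is a map
$v:X_0\to\Rpos$ with $v(x_0)=0$. We treat valuations as vectors and write
$P+P'=\{v+v'\mid v\in P,\ v'\in P'\}$. The indicator vector of
$A\subseteq X$ is $\one_A$, so a delay $\delta\ge0$ turns $v$ into
$v+\delta\one_X$. An \emph{atomic constraint} has the form $x-y\lleq c$
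with $x,y\in X_0$, ${\lleq}\in\{<,\le\}$ and $c\in\Int$. It is
\emph{diagonal} if $x,y\in X$. A \emph{guard} is a finite conjunction of
atomic constraints, and we identify it with the set of valuations that
satisfy it.

A \emph{timed automaton} $\Aa=(Q,X,q_0,T,F)$ has finite sets $Q$ of states
and $T$ of transitions, an initial state $q_0$ and accepting states
$F\subseteq Q$. A transition is a tuple $(q,g,\sigma,q')$, where $g$ is a
guard and $\sigma:X_0\to X_0$ fixes $x_0$. It leads from $(q,v)$ to
$(q',v\circ\sigma)$ provided that $v\models g$. So $\sigma(x)=x_0$ resets
$x$, and $\sigma(x)=x$ leaves it alone. Other values of $\sigma(x)$ copy
one clock to another, which will be useful in Section~\ref{sec:updates}. A
\emph{run} starts in $q_0$ with all clocks at $0$ and alternates delays and
transitions. A sequence of transitions is \emph{feasible} if some run
follows it. Throughout, $M\ge0$ is an integer bounding the absolute values
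of all constants in the guards of $\Aa$.

\subsubsection*{Zones and the zone graph}

A \emph{zone} is a set of valuations defined by finitely many atomic
constraints, with no bound on the constants. The canonical \emph{difference
bound matrix} (DBM) of a non-empty zone $Z$ has the entries
\[
  D_Z(x,y)=\sup\{v(y)-v(x)\mid v\in Z\}\in\Int\cup\{\infty\}
  \qquad(x,y\in X_0),
\]
each with a flag that tells whether the supremum is attained. We use three
standard facts; for the first two see~\cite{Dill89,BY04}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The constraints recorded in the canonical DBM define $Z$. Inclusion
  of non-empty zones is entrywise comparison of their canonical DBMs.
\item Let a non-empty zone $Z$ be given by constraints, including those
  stating that clocks are non-negative. Draw an edge $x\to y$ of weight $c$
  for each constraint $y-x\lleq c$. Then $D_Z(x,y)$ is the least weight of
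  a path from $x$ to $y$.
\item Let $P$ and $B$ be non-empty and $B$ compact. The supremum of a
  linear form on $P+B$ is the sum of its suprema on $P$ and on $B$. It is
  attained on $P+B$ iff it is attained on $P$.
\end{enumerate}
For $t=(q,g,\sigma,q')$ and a set $P$ of valuations, put
\[
  \Post_t(P)=\{v\circ\sigma+\delta\one_X\mid v\in P\cap g,\ \delta\ge0\}.
\]
This operation is monotone and maps zones to zones. For sequences $\pi$ of
consecutive transitions from $q_0$, define
$Z_\varepsilon=\{\delta\one_X\mid\delta\ge0\}$ and
$Z_{\pi t}=\Post_t(Z_\pi)$. Then $\pi$ is feasible iff
$Z_\pi\ne\emptyset$. The \emph{zone graph} $\ZG(\Aa)$ has a node
$(q,Z_\pi)$ for each feasible $\pi$ that leads to $q$, and its edges are
given by $\Post$. We call these nodes and zones \emph{reachable}. A pair
$(q,P)$ \emph{enables} a sequence $t_1\cdots t_m$ of consecutive
transitions from $q$ if $\Post_{t_m}\cdots\Post_{t_1}(P)\neq\emptyset$.

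\subsubsection*{Forward analysis and diagonal constraints}

The standard algorithm is parameterized by an operator $\alpha$ on zones.
We assume $q_0\notin F$.

\medskip\noindent\emph{Forward algorithm with operator $\alpha$.}
Store $(q_0,\alpha(Z_\varepsilon))$, put it in a first-in first-out queue,
and repeat the following.
\begin{description}
\item[Step 1.] If the queue is empty, answer ``unreachable''. Otherwise
  take its first node $(q,Z)$ out of it.
\item[Step 2.] Go through the transitions $t=(q,g,\sigma,q')$ with
  $\Post_t(Z)\ne\emptyset$. If $q'\in F$, answer ``reachable''. Otherwise
  let $Z'=\alpha(\Post_t(Z))$. Store and enqueue $(q',Z')$, unless some
  stored node $(q',Z'')$ has $Z'\subseteq Z''$.
\end{description}
The \emph{plain enumeration} takes $\alpha$ to be the identity. An
\emph{extrapolation} is an operator with finite range such that
$Z\subseteq\alpha(Z)$ for all $Z$.

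\begin{example}[Bouyer~\cite{Bou04}; see also~\cite{BGHSS22}]
\label{ex:bouyer}
There is an automaton with four clocks and $M=3$ that reaches, in one and
the same state, all the zones
\[
  Y_m:\qquad 1\le x_2-x_1\le3,\qquad x_3-x_1=x_4-x_2=2m+5\qquad(m\ge0).
\]
The transition to the accepting state tests
$x_2-x_1>2\wedge x_4-x_3<2$. It is disabled in $Y_m$, where
$x_2-x_1=x_4-x_3$. But it is enabled in every zone that contains two
different $Y_m$. So every extrapolation gives the wrong answer.
\end{example}

\section{A new invariant of reachable zones}
\label{sec:invariant}

Every canonical DBM satisfies the triangle inequality. We show that in a
reachable zone this inequality is nearly an equality along the order of the
clocks.

\begin{definition}[tame zones]
\label{def:tame}
A non-empty zone $Z$ is \emph{tame} if the clocks can be listed as
$x_1,\dots,x_n$ so that the following hold, where $D(i,j)=D_Z(x_i,x_j)$ for
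$0\le i,j\le n$.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item $v(x_0)\le v(x_1)\le\dots\le v(x_n)$ for all $v\in Z$.
\item $D(i,j)+D(j,k)\le D(i,k)+M$ whenever $j$ lies between $i$ and $k$,
  that is, $i\le j\le k$ or $k\le j\le i$.
\end{enumerate}
\end{definition}

Two listings that satisfy (T1) differ only by exchanging clocks that are
equal throughout $Z$. Nothing below depends on the choice.

\begin{lemma}
\label{lem:tame}
The zone $Z_\varepsilon$ is tame. If $Z$ is tame and $t$ is a transition of
$\Aa$, then $\Post_t(Z)$ is empty or tame.
\end{lemma}
\begin{proof}
We treat the three operations in $\Post_t$ one after the other.

\emph{Guard.} Suppose $Z\cap g\ne\emptyset$, and let $D'$ be its canonical
DBM. Condition (T1) is inherited. For (T2), let $j$ lie between $i$ and
$k$. We may assume $i\ne k$ and $D'(i,k)<\infty$. By (F2), $D'(i,k)$ is the
weight of a path from $i$ to $k$ whose edges come from entries of $D$ or
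from constraints of $g$. Some edge $p\to r$ of this path has $j$ between
$p$ and $r$. Let $c$ be its weight. We claim that
\begin{equation}
\label{eq:detour}
  D'(p,j)+D'(j,r)\le c+M .
\end{equation}
If the edge is the entry $D(p,r)$, this follows from (T2) for $Z$, since
$D'\le D$. Otherwise it is a constraint $x_r-x_p\lleq c$ with $|c|\le M$.
If $p\le j\le r$, then by (T1) both terms on the left of~\eqref{eq:detour}
are at most $c$, and $2c\le c+M$. If $r\le j\le p$, both terms are at most
$0$, and $0\le c+M$. This proves the claim. The parts of the path before
and after the edge weigh at least $D'(i,p)$ and $D'(r,k)$. Hence
\[
  D'(i,j)+D'(j,k)\le D'(i,p)+D'(p,j)+D'(j,r)+D'(r,k)\le D'(i,k)+M .
\]

\emph{Assignment.} Sort the clocks $x$ by the position of $\sigma(x)$ in
the old list. The new matrix has the entries $D'(f(i),f(j))$ for a
non-decreasing map $f$ with $f(0)=0$. So (T1) and (T2) are preserved.

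\emph{Delay.} Condition (T1) is preserved. The entries $(0,j)$ with
$j\ge1$ become $\infty$, and no other entry changes. If such an entry
occurs on the left of (T2), then $i=0$ and $k\ge1$, so the right side is
$\infty$ too.

Finally, $Z_\varepsilon$ arises by a delay from the zone that contains only
the zero valuation, which is tame.
\end{proof}

Let $Z$ be tame. For $1\le k\le n$, the $k$-th \emph{gap} is the linear
form $\gamma_k(v)=v(x_k)-v(x_{k-1})$. Its infimum and supremum on $Z$ are
\[
  L_k=-D(k,k-1)\qquad\text{and}\qquad U_k=D(k-1,k).
\]
Put $A_k=\{x_k,\dots,x_n\}$. Adding $r\one_{A_k}$ to a vector adds $r$ to
its $k$-th gap and changes no other gap. The next lemma says that, away
from the ends of its range, a gap is independent of all the others.

\begin{lemma}
\label{lem:free}
Let $Z$ be tame and $v\in Z$. If $r\in\mathbb{R}$ satisfies
$L_k+2M<\gamma_k(v)+r<U_k-2M$, then $v+r\one_{A_k}\in Z$.
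\end{lemma}
\begin{proof}
Let $w=v+r\one_{A_k}$ and $\theta=\gamma_k(w)$. By (F1) it suffices to
check the two bounds on $x_j-x_i$ for $i<k\le j$, since the other
differences are the same in $v$ and $w$. We have
\[
  w(x_j)-w(x_i)=\bigl(v(x_{k-1})-v(x_i)\bigr)+\theta+
  \bigl(v(x_j)-v(x_k)\bigr).
\]
Two applications of (T2) give $D(i,k-1)+U_k+D(k,j)\le D(i,j)+2M$. If
$D(i,j)$ is finite, then so are all these terms, and $\theta<U_k-2M$ gives
$w(x_j)-w(x_i)<D(i,j)$. In the other direction, (T2) gives
$D(j,k)-L_k+D(k-1,i)\le D(j,i)+2M$, with all terms finite by (T1). So
$\theta>L_k+2M$ gives $w(x_i)-w(x_j)<D(j,i)$.
\end{proof}

We now ask which ways of lengthening gaps commute with $\Post$. As
transitions reorder the clocks, it is convenient to name a gap by the set
of clocks above it. For non-empty $A\subseteq X$, let
\[
  \gamma_A(v)=\min_{x\in A}v(x)-\max_{y\in X_0\setminus A}v(y).
\]

\begin{definition}[far and loose sets, admissible boxes]
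\label{def:box}
Let $S$ be tame and let $A\subseteq X$ be non-empty with $\gamma_A\ge0$ on
$S$. The set $A$ is \emph{far} in $S$ if $\gamma_A>M$ on $S$. It is
\emph{loose} in $S$ if for every $v\in S$ there is $r\ge0$ with
$v+r\one_A\in S$ and $\gamma_A(v)+r>M$.

A \emph{box} is an expression $B=\sum_A[l_A,u_A]\,\one_A$, where $A$ ranges
over the non-empty subsets of $X$ and $0\le l_A\le u_A$ are integers. It
denotes the set of vectors $\sum_Ab_A\one_A$ with real $b_A\in[l_A,u_A]$.
The box is \emph{admissible} for $S$ if every $A$ with $l_A>0$ is far in
$S$ and every $A$ with $u_A>0$ is loose in $S$.
\end{definition}

A far set is loose. If $A$ is loose, then $\gamma_A>0$ at some point of
$S$. By (T1), $A$ is then one of the sets $A_k$, and $\gamma_A=\gamma_k$ on
$S$. So an admissible box has at most $n$ non-zero terms. Boxes are added
term by term, and a sum of admissible boxes is admissible.

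Let $t=(q,g,\sigma,q')$. We say that $g$ \emph{caps} $A$ if it contains a
constraint $x-y\lleq c$ with $x\in A$ and $y\notin A$. Define a partial map
on non-empty sets of clocks by
\[
  f_t(A)=\sigma^{-1}(A)\qquad\text{if $g$ does not cap $A$ and }
  \sigma^{-1}(A)\ne\emptyset .
\]
The box $t(B)$ is the sum of the terms $[l_A,u_A]\,\one_{f_t(A)}$ over all
$A$ for which $f_t(A)$ is defined.

\begin{proposition}
\label{prop:commute}
Let $S$ be tame and let $B$ be admissible for $S$. For every transition $t$
of $\Aa$,
\[
  \Post_t(S+B)=\Post_t(S)+t(B).
\]
If $\Post_t(S)\neq\emptyset$, then $t(B)$ is admissible for $\Post_t(S)$.
\end{proposition}
\begin{proof}
Let $B^g$ be $B$ without the terms whose set is capped by $g$. We first
show
\begin{equation}
\label{eq:guard}
  (S+B)\cap g=(S\cap g)+B^g .
\end{equation}
We use two observations. If $g$ caps $A$ and $s\models g$, then
$\gamma_A(s)\le M$. If $g$ does not cap $A$, then adding $r\one_A$ with
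$r\ge0$ preserves $g$, as it increases no left-hand side in $g$.

Let $s\in S\cap g$ and $b\in B^g$. By the second observation
$s+b\models g$. By the first, no capped set $A$ is far in $S$, so $l_A=0$
for these sets and $b\in B$. This proves the inclusion from right to left.

Conversely, let $v=s+\sum_kb_k\one_{A_k}$ with $s\in S$ and
$b_k\in[l_{A_k},u_{A_k}]$. We can arrange that
\begin{equation}
\label{eq:normal}
  b_k>0\quad\text{implies}\quad\gamma_k(s)>M .
\end{equation}
Indeed, suppose that this fails for $k$. Then $A_k$ is loose but not far,
so $l_{A_k}=0$. Take the number $r$ that looseness provides for $s$, and
let $r'=\min(r,b_k)$. Replace $s$ by $s+r'\one_{A_k}$, which is in $S$ by
convexity, and replace $b_k$ by $b_k-r'$. Now \eqref{eq:normal} holds for
$k$, and no other gap of $s$ has changed.

Given~\eqref{eq:normal}, each difference $x_j-x_i$ with $i<j$ either has
the same value at $s$ and $v$, or exceeds $M$ at both. So $v\models g$
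implies $s\models g$. In that case every capped $A_k$ has
$\gamma_k(s)\le M$, and hence $b_k=0$. This proves~\eqref{eq:guard}.

The formula for $\Post_t$ follows from~\eqref{eq:guard}, because
$v\mapsto v\circ\sigma$ is linear and sends $\one_A$ to
$\one_{\sigma^{-1}(A)}$.

For admissibility, let $A'=f_t(A)$, and let $w=s\circ\sigma+\delta\one_X$
with $s\in S\cap g$ and $\delta\ge0$. The map $\sigma$ sends $A'$ into $A$
and $X_0\setminus A'$ into $X_0\setminus A$, and a delay does not decrease
$\gamma_{A'}$. Hence $\gamma_{A'}(w)\ge\gamma_A(s)$. So if $A$ is far in
$S$, then $A'$ is far in $\Post_t(S)$. If $A$ is loose in $S$, take $r$ for
$s$ as in Definition~\ref{def:box}. Then $s+r\one_A\in S\cap g$, so
$w+r\one_{A'}\in\Post_t(S)$, and $\gamma_{A'}(w)+r>M$. So $A'$ is loose in
$\Post_t(S)$.
\end{proof}

\section{Algorithm for contracting a zone}
\label{sec:algo}

By Proposition~\ref{prop:commute}, an admissible box can be set aside
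during the exploration. We now show that every tame zone is the sum of a
small zone and such a box. We slide each gap down until its lower bound is
at most $M+1$. If its range is bounded, we also shorten the range to length
at most $4M+1$.

\begin{definition}[contracting one gap]
\label{def:con}
For a tame zone $Z$ and $1\le k\le n$, let
\[
  l_k=\max(0,\,L_k-M-1),\qquad
  u_k=\begin{cases}
    l_k+\max(0,\,U_k-L_k-4M-1)&\text{if }U_k<\infty,\\
    l_k&\text{if }U_k=\infty.
  \end{cases}
\]
Define $\Con_k(Z)$ as the set of vectors $v$ such that both
$v+l_k\one_{A_k}$ and $v+u_k\one_{A_k}$ are in $Z$.
\end{definition}

\begin{lemma}
\label{lem:con}
Let $Z$ be tame, $S=\Con_k(Z)$ and $I=[l_k,u_k]\,\one_{A_k}$.
\begin{enumerate}[label=(\alph*)]
\item $Z=S+I$.
\item $S$ is a tame zone, for the same listing. Its canonical DBM comes
  from that of $Z$ by subtracting $u_k$ from $D(i,j)$ and adding $l_k$ to
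  $D(j,i)$, for all $i<k\le j$. The flags do not change.
\item The box $I$ is admissible for $S$, and so is every box that is
  admissible for $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $l,u,L,U$ for $l_k,u_k,L_k,U_k$.

(a) We have $S+I\subseteq Z$ by convexity. If $u=l$, then $S$ is a
translate of $Z$ and equality is clear. Let $u>l$, so that
$U-L-4M=u-l+1$. Take a line with direction $\one_{A_k}$ that meets $Z$, and
parameterize it by $\gamma_k$. It meets $Z$ in an interval $J$, which
contains $(L+2M,\,U-2M)$ by Lemma~\ref{lem:free}. So $J$ is strictly longer
than $u-l$, and is therefore the union of its closed subintervals of length
$u-l$. Each of these is $v+I$ for some $v\in S$. This proves (a). We also
record that, when $u>l$, the same line meets $S$ in a set containing
\begin{equation}
\label{eq:middle}
  (L-l+2M,\ L-l+2M+1).
\end{equation}

(b) By (a) and (F3), the suprema of the clock differences on $S$ and their
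flags are as stated. In particular $\gamma_k$ has infimum $L-l\ge0$ on $S$,
and the bounds of the other gaps are unchanged. So (T1) holds and $S$
consists of valuations. It is a zone, being the intersection of two integer
translates of $Z$. In (T2) both sides change by the same amount.

(c) If $u=0$, then $S=Z$ and there is nothing to prove. Let $u>0$, and
consider $A_k$ first. If $l>0$, then $\gamma_k\ge M+1$ on $S$, so $A_k$ is
far in $S$. If $l=0$, then $S\subseteq Z$, so $A_k$ stays far if it was
far. In this case $u>l$, and all values in~\eqref{eq:middle} exceed $M$, so
$A_k$ is loose in $S$.

Now let $h\neq k$. Adding multiples of $\one_{A_k}$ does not change
$\gamma_h$. So if $A_h$ is far in $Z$, it is far in $S$. Suppose that $A_h$
is loose in $Z$, and let $v\in S$. Looseness provides numbers $r_1$ and
$r_2$ for the points $v+l\one_{A_k}$ and $v+u\one_{A_k}$ of $Z$. Put
$r=\min(r_1,r_2)$. By convexity, both points stay in $Z$ when we add
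$r\one_{A_h}$. Hence $v+r\one_{A_h}\in S$, and $\gamma_h(v)+r>M$. So $A_h$
is loose in $S$.
\end{proof}

Contracting one gap leaves the bounds of the other gaps unchanged. So we
can contract all of them, with the numbers $l_k,u_k$ read off from $Z$. We
put
\[
  \Con(Z)=\Con_n\cdots\Con_1(Z),\qquad
  \Bx(Z)=\sum_{k=1}^n\,[l_k,u_k]\,\one_{A_k}.
\]

\noindent\emph{Algorithm for $\Con(Z)$.} The input is the canonical DBM of
a tame zone $Z$.
\begin{description}
\item[Step 1.] Sort the clocks, using that $x\le y$ holds throughout $Z$
  iff $D_Z(y,x)\le0$.
\item[Step 2.] Compute all $l_k$ and $u_k$ as in Definition~\ref{def:con},
  and their prefix sums.
\item[Step 3.] For all $i<j$, subtract $u_{i+1}+\dots+u_j$ from $D(i,j)$
  and add $l_{i+1}+\dots+l_j$ to $D(j,i)$.
\end{description}
The output is already canonical, so no shortest-path computation is needed.

\begin{theorem}
\label{thm:con}
Let $Z$ be a tame zone.
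\begin{enumerate}[label=(\alph*)]
\item $\Con(Z)$ is a tame zone and $Z=\Con(Z)+\Bx(Z)$. The box $\Bx(Z)$ is
  admissible for $\Con(Z)$, and so is every box that is admissible for $Z$.
\item The algorithm computes the canonical DBM of $\Con(Z)$ with $\Oo(n^2)$
  arithmetic operations. Its finite entries have absolute value at most
  $n(5M+2)$.
\item $\Con$ takes at most $N=n!\,6^n\,(2M+2)^{n(n+1)}$ values.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) and the correctness of the algorithm follow by applying
Lemma~\ref{lem:con} $n$ times, and the operation count is clear. In
$\Con(Z)$ every gap has $0\le L_k\le M+1$, and either $U_k=\infty$ or
$0\le U_k-L_k\le4M+1$. Let $i<j$. By (T2),
\[
  0\le-D(j,i)\le L_{i+1}+\dots+L_j+(j-i-1)M\le n(2M+1).
\]
If $D(i,j)$ is finite, then $U_{i+1},\dots,U_j$ are finite by (T1), and
$0\le D(i,j)\le U_{i+1}+\dots+U_j\le n(5M+2)$. This proves (b).

For (c), there are $n!$ listings, and at most $(M+2)(4M+3)\le6(M+1)^2$
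choices for each pair $(L_k,U_k)$. For $j\ge i+2$, the triangle inequality
and (T2) leave at most $M+1$ values for $D(i,j)$ once $D(i,j-1)$ and
$D(j-1,j)$ are known. The same holds for $D(j,i)$. There are $n(n-1)$ such
entries, and $n(n+1)$ flags to choose. Multiplying gives $N$.
\end{proof}

The order $nM$ in (b) cannot be improved. Take the zone in which all $n$
gaps exceed $M$. Any zone that meets the same guards with constants up to
$M$ has all these gaps above $M$ too, and so it satisfies $x_n>nM$.

\begin{example}
In the zone $Y_m$ of Example~\ref{ex:bouyer}, the third gap $x_3-x_2$
ranges over $[2m+2,2m+4]$. For every $m\ge1$ we get $\Con(Y_m)=Y_1$, and
$\Bx(Y_m)$ is the single vector $(2m-2)\one_{\{x_3,x_4\}}$. The equation
$x_2-x_1=x_4-x_3$, which extrapolation loses, is kept.
\end{example}

\subsection*{The contracted zone graph}

\begin{definition}[contracted zone graph]
The graph $\CG(\Aa)$ consists of the nodes reachable from
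$(q_0,Z_\varepsilon)$ by the following edges. For a node $(q,S)$ and a
transition $t=(q,g,\sigma,q')$ with $\Post_t(S)\ne\emptyset$, there is an
edge $e$ from $(q,S)$ to $(q',\Con(\Post_t(S)))$. It is labelled with $t$
and with the box $B_e=\Bx(\Post_t(S))$.
\end{definition}

Note that $\Con(Z_\varepsilon)=Z_\varepsilon$. All zones in this definition
are tame, by Lemma~\ref{lem:tame} and Theorem~\ref{thm:con}. A sequence
$\pi$ of transitions labels at most one path from the initial node. If it
does, let $S_\pi$ be the zone at the end of this path. Define boxes by
$B_\varepsilon=0$ and $B_{\pi t}=t(B_\pi)+B_e$, where $e$ is the last edge
of the path of $\pi t$. We can now state the main result.

\begin{theorem}
\label{thm:main}
For every timed automaton $\Aa$, the graph $\CG(\Aa)$ has at most
$|Q|\cdot N$ nodes. A sequence $\pi$ of transitions is feasible iff it
labels a path of $\CG(\Aa)$ from the initial node. In that case $B_\pi$ is
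admissible for $S_\pi$, and
\[
  Z_\pi=S_\pi+B_\pi .
\]
\end{theorem}
\begin{proof}
The bound is Theorem~\ref{thm:con}(c). We prove the rest by induction on
$\pi$, the empty sequence being clear. Suppose that the statement holds for
a feasible $\pi$, and let $t$ leave its last state. By
Proposition~\ref{prop:commute},
\[
  Z_{\pi t}=\Post_t(S_\pi+B_\pi)=\Post_t(S_\pi)+t(B_\pi).
\]
So $\pi t$ is feasible iff $\Post_t(S_\pi)\ne\emptyset$, that is, iff the
path of $\pi$ continues with an edge $e$ labelled $t$. In that case
$t(B_\pi)$ is admissible for $\Post_t(S_\pi)$. By Theorem~\ref{thm:con}(a),
$\Post_t(S_\pi)=S_{\pi t}+B_e$, and both $B_e$ and $t(B_\pi)$ are
admissible for $S_{\pi t}$. Their sum is $B_{\pi t}$.
\end{proof}

The bound $N$ is $(M+2)^{\Oo(n^2)}$. This is the same form as the usual
bound on the number of extrapolated zones of a diagonal-free automaton, and
it does not depend on the number of diagonal constraints. The next two
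corollaries do not need the boxes at all.

\begin{corollary}
\label{cor:reach}
The forward algorithm with operator $\Con$ terminates on every timed
automaton and decides reachability correctly.
\end{corollary}
\begin{proof}
The stored nodes are distinct nodes of $\CG(\Aa)$. So the algorithm
terminates, and the answer ``reachable'' is correct by
Theorem~\ref{thm:main}.

For the other answer, note that $(q,Z)$ and $(q,\Con(Z))$ enable the same
sequences whenever $Z$ is tame. This follows from $Z=\Con(Z)+\Bx(Z)$ by
iterating Proposition~\ref{prop:commute}. Suppose that the algorithm
answers ``unreachable'' although $F$ is reachable. Among all sequences that
lead to $F$ and are enabled by a stored node, pick a shortest one. No
stored node is accepting, so it has the form $t\rho$. Let $(q,S)$ be a
stored node that enables it, and let $q'$ be the target of $t$. Then
$q'\notin F$, as the algorithm would otherwise have answered ``reachable''.
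So $\Con(\Post_t(S))$ is included in a zone stored with $q'$. That node
enables the shorter sequence $\rho$, a contradiction.
\end{proof}

The proof only needs that a stored node enables every sequence that the
discarded node enables. So one may also discard nodes by any simulation,
such as that of~\cite{GMS19}. Since termination no longer relies on the
simulation test, the test can be abandoned whenever it takes too long.

A graph pruned by inclusion or simulation does not preserve cycles, and
does not suffice for liveness in general~\cite{HSTW20}. The graph
$\CG(\Aa)$ does, and building it needs only equality tests between DBMs.

\begin{corollary}
\label{cor:buchi}
$\Aa$ has a run that visits $F$ infinitely often iff $\CG(\Aa)$ has a cycle
through a node $(q,S)$ with $q\in F$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, such a run gives an infinite path in the finite
graph $\CG(\Aa)$, and hence such a cycle. Conversely, the cycle gives an
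infinite sequence of transitions that visits $F$ infinitely often and has
only feasible prefixes. Call two valuations equivalent if they satisfy the
same atomic constraints with $|c|\le M$. This is the region equivalence for
diagonal constraints~\cite{BDFP04}. It has finite index, equivalent
valuations can take the same transitions and remain equivalent, and each
delay from one can be matched by some delay from the other. By K\"onig's
lemma the infinite sequence labels a path in the finite quotient, and this
path lifts to a run step by step.
\end{proof}

Zeno runs can be excluded in the usual way, with one additional
clock~\cite{TYB05}.

A sound extrapolation produces a finite family of sets in which every
successor of a member is contained in a \emph{single} member.
Example~\ref{ex:bouyer} shows that such a family of zones may be forced to
reach an unreachable state. Convex polyhedra never have this defect. For a
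tame zone $S$, let
\[
  \widehat S=S+\sum_{A\text{ loose in }S}\Rpos\,\one_A .
\]
This is a convex polyhedron, possibly with strict inequalities, described
by a DBM and at most $n$ rays.

\begin{corollary}
\label{cor:convex}
We have $Z_\pi\subseteq\widehat{S_\pi}$ for every feasible $\pi$. Let
$(q,S)$ be a node of $\CG(\Aa)$ and let $t$ leave $q$. If an edge labelled
$t$ leads from $(q,S)$ to $(q',S')$, then
$\Post_t(\widehat S)\subseteq\widehat{S'}$. If there is no such edge, then
$\Post_t(\widehat S)=\emptyset$.
\end{corollary}
\begin{proof}
The set $\widehat S$ is the union of the sets $S+B$ over all boxes $B$ that
are admissible for $S$. So the first claim follows from
Theorem~\ref{thm:main}. By Proposition~\ref{prop:commute} and
Theorem~\ref{thm:con}(a), $\Post_t(S+B)$ is empty if there is no edge. If
there is an edge $e$, it equals $S'+B_e+t(B)$, and $B_e+t(B)$ is admissible
for $S'$.
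\end{proof}

\section{The set of all reachable zones}
\label{sec:all}

We now use the boxes to answer questions about the infinite graph
$\ZG(\Aa)$. Encode a canonical DBM as an integer vector with two
coordinates per entry. One holds the value, or $0$ if it is infinite. The
other tells whether the entry is infinite, attained or not attained. Let
$R_q$ be the set of encodings of the zones $Z$ such that $(q,Z)$ is
reachable.

A set of integer vectors is \emph{semilinear} iff it is definable in
Presburger arithmetic, whose theory is decidable~\cite{GS66}. By Parikh's
theorem~\cite{Par66}, the vectors of letter counts of the words of a
regular language form an effectively semilinear set.

\begin{theorem}
\label{thm:semilinear}
For every timed automaton and every state $q$, the set $R_q$ is effectively
semilinear.
\end{theorem}
\begin{proof}
Since $\CG(\Aa)$ is finite, it suffices to treat the paths from the initial
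node to one node $(q,S)$. Let $e_1\cdots e_m$ be such a path, with
transitions $\pi=t_1\cdots t_m$. Let $h_i$ be the partial map
$f_{t_m}\circ\dots\circ f_{t_{i+1}}$ on sets of clocks. Unfolding the
definition shows that $B_\pi$ is the sum, over all $i$ and all terms
$[l,u]\,\one_A$ of $B_{e_i}$ for which $h_i(A)$ is defined, of
$[l,u]\,\one_{h_i(A)}$. So the coefficients $l_A,u_A$ of $B_\pi$ are fixed
linear functions of the letter counts of the word
\[
  (e_1,h_1)\,(e_2,h_2)\cdots(e_m,h_m).
\]
These words form a regular language over a finite alphabet. Indeed, one
only has to check that the edges form a path of the required kind, that
$h_{i-1}=h_i\circ f_{t_i}$ for $1<i\le m$, and that $h_m$ is the identity.
So the coefficient vectors of the boxes $B_\pi$ form an effectively
semilinear set. By Theorem~\ref{thm:main} and (F3),
\[
  D_{Z_\pi}(x,y)=D_S(x,y)+\sum_{A:\ y\in A,\ x\notin A}u_A
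  \;-\sum_{A:\ x\in A,\ y\notin A}l_A ,
\]
and $Z_\pi$ has the same flags and the same infinite entries as $S$. So the
encoding of $Z_\pi$ is an affine function of the coefficients.
\end{proof}

Taking the union of the zones in $R_q$ defines the reachable valuations in
the additive theory of reals and integers, as in~\cite{CJ99}.
Theorem~\ref{thm:semilinear} allows us in addition to quantify over the
zones themselves.

\begin{corollary}
\label{cor:termination}
Given a timed automaton $\Aa$, it is decidable
\begin{enumerate}[label=(\alph*),nosep]
\item whether a given pair $(q,Z)$ is a node of $\ZG(\Aa)$;
\item whether $\ZG(\Aa)$ is finite;
\item whether the plain enumeration, run exhaustively (that is, with
  $F=\emptyset$), terminates.
\end{enumerate}
\end{corollary}
\begin{proof}
Membership and finiteness are decidable for semilinear sets, which gives
(a) and (b). For (c), say that $(q,Z')$ \emph{covers} $(q,Z)$ if
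$Z\subseteq Z'$. We claim that the enumeration terminates iff finitely many
reachable nodes cover all reachable nodes.

Every stored node is reachable, and is eventually taken out of the queue.
By induction on $\pi$ and monotonicity of $\Post$, every reachable node
$(q,Z_\pi)$ is therefore eventually covered by a stored node. If the
enumeration terminates, the stored nodes form a finite cover. Conversely,
suppose that a finite cover exists. At some point all its members are
covered by stored nodes. From then on nothing is stored, and the queue runs
empty.

A finite cover exists iff for each $q$ there is a number $K$ such that
every zone in $R_q$ is included in a zone of $R_q$ whose finite entries
have absolute value at most $K$. By (F1) and
Theorem~\ref{thm:semilinear}, this is a sentence of Presburger arithmetic.
\end{proof}

\section{Contraction for updateable timed automata}
\label{sec:updates}

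An \emph{updateable timed automaton}~\cite{BDFP04,GMS19} allows the
assignments $x:=c$ and $x:=y+c$. We write a transition as
$(q,g,\sigma,d,q')$, where $d:X_0\to\Int$ has $d(x_0)=0$, and $d(x)\ge0$
whenever $\sigma(x)=x_0$. It leads from $v\models g$ to $v\circ\sigma+d$,
provided that this vector is non-negative. Feasible sequences and the zones
$Z_\pi$ are defined as before. Reachability is undecidable for this
model~\cite{BDFP04}, so some restriction is needed. We use the one
of~\cite{GMS19}.

For a transition $t$ and an atomic constraint $\varphi=(x-y\lleq c)$,
substituting the update gives the constraint
\[
  \varphi^t=\bigl(\sigma(x)-\sigma(y)\lleq c-d(x)+d(y)\bigr).
\]
We call $\varphi^t$ \emph{degenerate} if $\sigma(x)=\sigma(y)$. We call it
\emph{settled} if it reads $z\lleq c'$ or $c'\lleq z$ with $z\in X$ and
$c'<0$. A settled constraint has the same truth value at all valuations.

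\begin{definition}[state based guards~\cite{GMS19}]
\label{def:G}
The sets $\Gg(q)$, for $q\in Q$, are the least sets of atomic constraints
such that, for every transition $t=(q,g,\sigma,d,q')$:
\begin{itemize}[nosep]
\item $\Gg(q)$ contains the atomic constraints of $g$;
\item $\Gg(q)$ contains $\varphi^t$ for every
  $\varphi\in\Gg(q')\cup\{0\le x\mid x\in X\}$, unless $\varphi^t$ is
  degenerate or settled.
\end{itemize}
\end{definition}

The algorithm of~\cite{GMS19} applies when all $\Gg(q)$ are finite. This
holds, for example, for arbitrary diagonal constraints together with the
updates $x:=c$ and $x:=y$. We reduce to the previous sections by separating
the constants added by updates from the time that has elapsed. The former
depend only on the sequence of transitions: define the \emph{offsets}
$o_\varepsilon=0$ and $o_{\pi t}=o_\pi\circ\sigma+d$.

\begin{lemma}
\label{lem:offsets}
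Let $\Aa$ be an updateable timed automaton with all $\Gg(q)$ finite. One
can construct a timed automaton $\Aa^\circ$ whose transitions are labelled
by transitions of $\Aa$, with at most one transition for each source state
and label, such that the following holds. The automaton $\Aa$ has a run
along $\pi$ with given delays iff $\Aa^\circ$ has a run labelled $\pi$ with
the same delays. The final valuations $v$ and $a$ of these runs satisfy
$v=a+o_\pi$.
\end{lemma}
\begin{proof}
Let $C$ bound the absolute values of the constants in the sets $\Gg(q)$,
and let $\Delta$ bound all $|d(x)|$. A state of $\Aa^\circ$ is a pair
$(q,\kappa)$. The map $\kappa$ sends each $\varphi=(x-y\lleq c)$ in
$\Gg(q)$ to \emph{true}, to \emph{false}, or to a constraint $x-y\lleq c'$
with $|c'|\le C+2\Delta$. Initially $\kappa$ is the identity. Along with
the lemma, we prove by induction on $\pi$ that corresponding runs, ending
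with an arbitrary delay in the states $q$ and $(q,\kappa)$, satisfy
\begin{equation}
\label{eq:kappa}
  v\models\varphi\iff a\models\kappa(\varphi)
  \qquad\text{for all }\varphi\in\Gg(q).
\end{equation}
This is clear for $\pi=\varepsilon$.

For $t=(q,g,\sigma,d,q')$, the transition labelled $t$ from $(q,\kappa)$
has the assignment $\sigma$. Its guard is the conjunction of the
$\kappa(\psi)$, where $\psi$ ranges over the atomic constraints of $g$ and
over those $(0\le x)^t$ that are neither degenerate nor settled. The
transition is omitted if some conjunct is \emph{false}. The remaining
constraints $(0\le x)^t$ always hold. So by~\eqref{eq:kappa}, this
transition is enabled at $a$ iff $t$ is enabled at $v$. After the
transition and a delay $\delta$, the valuations are
$v'=v\circ\sigma+d+\delta\one_X$ and $a'=a\circ\sigma+\delta\one_X$. Hence
$v'=a'+o_{\pi t}$.

It remains to define the target $(q',\kappa')$. Let
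$\varphi=(x-y\lleq c)\in\Gg(q')$. If $\varphi^t$ is degenerate, then
$o_{\pi t}(x)-o_{\pi t}(y)=d(x)-d(y)$. So \eqref{eq:kappa} is preserved
with $\kappa'(\varphi)=(x-y\lleq c-d(x)+d(y))$.

Otherwise, put $\eta=0$ if $\varphi$ is diagonal and $\eta=\delta$ if it is
not. Let $\bar v=v+\eta\one_X$ and $\bar a=a+\eta\one_X$. Then
\[
  v'\models\varphi\iff\bar v\models\varphi^t,
  \qquad
  a'(x)-a'(y)=\bar a(\sigma(x))-\bar a(\sigma(y)).
\]
If $\varphi^t$ is settled, let $\kappa'(\varphi)$ be its truth value. If
not, then $\varphi^t\in\Gg(q)$. We let $\kappa'(\varphi)$ be
$\kappa(\varphi^t)$, with $x-y$ in place of $\sigma(x)-\sigma(y)$ when it
is a constraint. The valuations $\bar v$ and $\bar a$ arise by prolonging
the last delay of the runs along $\pi$, so \eqref{eq:kappa} holds for them.
This gives \eqref{eq:kappa} for $v'$ and $a'$.
\end{proof}

The state $(q,\kappa)$ is determined by the sequence of transitions. So,
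unlike the removal of diagonal constraints, this construction splits no
zone. It can be carried out on the fly.

\begin{theorem}
\label{thm:updates}
Let $\Aa$ be an updateable timed automaton with all $\Gg(q)$ finite. A
sequence $\pi$ is feasible in $\Aa$ iff it labels a path from the initial
node of the finite graph $\CG(\Aa^\circ)$, and then
\[
  Z_\pi=S_\pi+B_\pi+o_\pi .
\]
This graph decides reachability and B\"uchi emptiness for $\Aa$.
Theorem~\ref{thm:semilinear} and Corollary~\ref{cor:termination} hold
for~$\Aa$.
\end{theorem}
\begin{proof}
Declare $(q,\kappa)$ accepting if $q\in F$. The claims about
$\CG(\Aa^\circ)$ follow from Lemma~\ref{lem:offsets},
Theorem~\ref{thm:main} and Corollary~\ref{cor:buchi}. For semilinearity,
let $\pi=t_1\cdots t_m$ have the updates $(\sigma_i,d_i)$. Then
\[
  o_\pi=\sum_{i=1}^m d_i\circ\sigma_{i+1}\circ\dots\circ\sigma_m .
\]
In the proof of Theorem~\ref{thm:semilinear}, add the map
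$\sigma_{i+1}\circ\dots\circ\sigma_m$ to the $i$-th letter. The language
stays regular, and $o_\pi$ becomes a linear function of the letter counts.
Translation by $o_\pi$ adds $o_\pi(y)-o_\pi(x)$ to the entry $(x,y)$ of the
DBM, so the sets $R_q$ are again effectively semilinear. The proof of
Corollary~\ref{cor:termination} applies unchanged.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The large constants of a reachable zone record how long each gap between
consecutive clocks must be, and how long it may be. All other information
in the zone is of bounded size. Moving these lengths into a box leaves a
finite graph with the same paths as the zone graph, and the exact zones can
be recovered from its labels. In particular, forward analysis with diagonal
constraints needs neither splitting nor a hard simulation test in order to
terminate.

We have not implemented contraction, and we make no claim about its running
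time on benchmarks. It uses one global bound $M$, so on its own it may
store more nodes than a simulation with state based lower and upper bounds.
The remark after Corollary~\ref{cor:reach} shows how to combine the two,
and it would be interesting to build such bounds into the operator itself.
Section~\ref{sec:updates} does not cover all the automata with bounded
subtraction that are handled in~\cite{GMS20}. Extending the exact
description to them, and finding the precise complexity of the problems in
Corollary~\ref{cor:termination}, are natural next steps.

\end{document}
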